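\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\sm}{\setminus}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{A short proof of the Sauermann--Wigderson theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Suppose that a real polynomial is non-zero at one vertex of $\{0,1\}^n$ and vanishes to order at least $k\geq 2$ at all the others. Sauermann and Wigderson showed that, for $n\geq 2k-3$, its least possible degree is $n+2k-3$, and that the answer is the same if the order at the exceptional vertex is any prescribed $\ell\leq k-2$. We give a short elementary proof. The lower bound comes from multiplying by one linear polynomial, keeping the monomials that are odd in every variable, and restricting to a curve. The proof works whenever $n\geq k-\ell-1$, and we show that this range is best possible.
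\end{abstract}

\section{Introduction}

A polynomial of low degree cannot single out one vertex of the hypercube. More precisely, writing $\zero=(0,\dots,0)$, we have the following theorem of Alon and F\"uredi, a forerunner of the Combinatorial Nullstellensatz \cite{alon}.

\begin{theorem}[see \cite{alon-furedi}]\label{thm-af}
If $P\in\RR[x_1,\dots,x_n]$ vanishes on $\{0,1\}^n\sm\{\zero\}$ but not at $\zero$, then $\deg P\geq n$.
\end{theorem}

In particular, it takes $n$ hyperplanes to cover the non-zero vertices while missing the origin. If each non-zero vertex has to be covered $k$ times, the corresponding question about polynomials is the case $\ell=0$ of the next problem.

\begin{problem}\label{problem-main}
Let $n\geq 1$, $k\geq 2$ and $0\leq\ell\leq k-1$. Find the least degree of a polynomial $P\in\RR[x_1,\dots,x_n]$ whose multiplicity is at least $k$ at each point of $\{0,1\}^n\sm\{\zero\}$ and exactly $\ell$ at $\zero$.
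\end{problem}

Here the \emph{multiplicity} of $P$ at a point $a$ is the smallest degree of a monomial of $P(a+x)$, so multiplicity $0$ means $P(a)\neq 0$.

The first lower bounds for $\ell=0$ are due to Ball and Serra \cite{ball-serra} and to Clifton and Huang \cite{clifton-huang}. Sauermann and Wigderson \cite{sw} solved the problem for $n\geq 2k-3$. Huang, Wang and Wang \cite{hww} weakened this hypothesis to $n\geq k-1$ and also treated the grids $\{0,\dots,m\}^n$, and Menezes \cite{menezes} found the answer over every field, again for $n\geq k-1$. The purpose of this paper is to give a simpler proof of the theorem of Sauermann and Wigderson, which we obtain in the following form.

\begin{theorem}\label{thm-main}
Let $k\geq 2$, $0\leq\ell\leq k-2$ and $n\geq k-\ell-1$. If $P\in\RR[x_1,\dots,x_n]$ has multiplicity at least $k$ at each point of $\{0,1\}^n\sm\{\zero\}$ and multiplicity exactly $\ell$ at $\zero$, then $\deg P\geq n+2k-3$. Moreover, equality holds for some such $P$.
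\end{theorem}

Since $2k-3\geq k-\ell-1$, this contains Theorems 1.3 and 1.4 of \cite{sw}. The bound is false for every $n<k-\ell-1$, as we show in Subsection \ref{subsec-range}. Our argument also covers the remaining value $\ell=k-1$, which is Theorem 1.5 of \cite{sw}.

\begin{theorem}[see \cite{sw}]\label{thm-top}
Let $k\geq 2$ and $n\geq 1$. If $P\in\RR[x_1,\dots,x_n]$ has multiplicity at least $k$ at each point of $\{0,1\}^n\sm\{\zero\}$ and multiplicity exactly $k-1$ at $\zero$, then $\deg P\geq n+2k-2$. Moreover, equality holds for some such $P$.
\end{theorem}

The difficult statement is the lower bound $n+2k-3$. Its proofs in \cite{sw,hww,menezes} share a plan: pass to a space of reduced polynomials, compute the dimension of that space by interpolation, and show that taking the part of degree $n+2k-3$ is injective on it. In \cite{sw} the last step uses symmetric polynomials and an identity for Catalan numbers, of which shorter proofs were given by Ekhad and Zeilberger \cite{ekhad-zeilberger} and by Carde \cite{carde}. The simplest earlier proof we know is that of Menezes \cite{menezes}, who builds a basis of the space from the Catalan generating function and rules out cancellation between the leading terms of its elements.

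Our proof of the lower bound needs none of these steps. We observe that the bound $n+2k-2$ of Theorem \ref{thm-top} only requires the polynomial to vanish to order exactly $k-1$ \emph{along a certain curve} through the exceptional vertex. A polynomial as in Theorem \ref{thm-main} acquires this property after multiplication by one linear polynomial, and this costs one in the degree.

Some ingredients are borrowed. The alternating sum in Section \ref{sect-proposition} is the one in a standard proof of Theorem \ref{thm-af}. It is a case of the coefficient formula for the Combinatorial Nullstellensatz \cite{karasev-petrov,lason}, whose connection with the Cayley--Bacharach theorem is explained in \cite{karasev,pohoata}. The series defining our curve is, up to normalization, the Catalan generating function that appears in \cite{carde,menezes}. Finally, our construction of extremal polynomials is the reduction of \cite[Claim 2.1]{sw}, carried out in one step using a basis that also appears in \cite{sw,menezes}. What is new, to our knowledge, is the use of the curve together with the linear factor, and the exact range of $n$.

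\textit{Notation.} For a power series $f$ in $t$, we write $\ord f$ for the smallest exponent of $t$ occurring in $f$, with $\ord 0=\infty$. Thus $\ord(fg)=\ord f+\ord g$. We write $O(t^j)$ for any series of order at least $j$.

\section{Proof of Theorems \ref{thm-main} and \ref{thm-top}}\label{sect-proof}

We deduce both theorems from two claims and Proposition \ref{propo-key}, which is proved in Section \ref{sect-proposition}.

The change of variables $x_i\mapsto 1-2x_i$ preserves degrees and multiplicities. We may therefore work with the cube $\{-1,1\}^n$ and the exceptional vertex $\one=(1,\dots,1)$. Fix $k\geq 2$, and call a polynomial \emph{admissible} if it has multiplicity at least $k$ at each point of $\{-1,1\}^n\sm\{\one\}$. For $v\in\RR^n$, consider the curve
\[
\gamma_v(t)=\left(\sqrt{1+v_1t},\dots,\sqrt{1+v_nt}\right),\qquad\text{where}\qquad \sqrt{1+v_it}=\sum_{j=0}^{\infty}\binom{1/2}{j}v_i^jt^j.
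\]
None of the coefficients $\binom{1/2}{j}=\frac12(\frac12-1)\dotsm(\frac12-j+1)/j!$ is zero.

The first claim says that the multiplicity at $\one$ can be read off from a suitable curve $\gamma_v$.

\begin{claim}\label{claim-curve}
If $P$ has multiplicity exactly $\ell$ at $\one$, then $\ord P(\gamma_v(t))=\ell$ for some $v\in\RR^n$ with distinct non-zero coordinates.
\end{claim}
\begin{proof}
Let $H\neq 0$ be the homogeneous part of degree $\ell$ of $P(\one+x)$. As $\gamma_v(t)=\one+tv/2+O(t^2)$, we have $P(\gamma_v(t))=2^{-\ell}H(v)t^\ell+O(t^{\ell+1})$. Take any point $v$ at which the non-zero polynomial $H(x)\prod_i x_i\prod_{i<j}(x_i-x_j)$ does not vanish.
\end{proof}

The second claim provides a hyperplane meeting the curve to a prescribed order.

\begin{claim}\label{claim-linear}
If $v\in\RR^n$ has distinct non-zero coordinates and $1\leq r\leq n$, then $\ord L(\gamma_v(t))=r$ for some polynomial $L$ of degree $1$.
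\end{claim}
\begin{proof}
The Vandermonde matrix $(v_i^j)_{1\leq i,j\leq r}$ is invertible. So there are $\lambda_1,\dots,\lambda_r\in\RR$ such that $\sum_{i=1}^r\lambda_iv_i^j$ equals $0$ for $1\leq j<r$ and $1$ for $j=r$. Then $L=\sum_{i=1}^r\lambda_i(x_i-1)$ satisfies
\[
L(\gamma_v(t))=\sum_{j=1}^{\infty}\binom{1/2}{j}\left(\sum_{i=1}^r\lambda_iv_i^j\right)t^j=\binom{1/2}{r}t^r+O(t^{r+1}).\qedhere
\]
\end{proof}

The proposition turns the order along the curve into a bound on the degree.

\begin{proposition}\label{propo-key}
If $Q$ is admissible and $\ord Q(\gamma_v(t))=k-1$ for some $v\in\RR^n$, then $\deg Q\geq n+2k-2$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm-top}]
The lower bound is immediate from Claim \ref{claim-curve} and Proposition \ref{propo-key}. It is attained by $(x_1^2-1)^{k-1}\prod_{i=1}^n(x_i+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
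Let $P$ be admissible with multiplicity exactly $\ell$ at $\one$. Put $r=k-1-\ell$, so that $1\leq r\leq n$. Choose $v$ by Claim \ref{claim-curve} and then $L$ by Claim \ref{claim-linear}. The product $Q=LP$ is admissible, and $\ord Q(\gamma_v(t))=r+\ell=k-1$. Proposition \ref{propo-key} gives $1+\deg P\geq n+2k-2$, which is the lower bound.

We now show that the bound is attained. The polynomials $(x^2-1)^m$ and $(x+1)(x^2-1)^m$, for $m\geq 0$, form a basis of $\RR[x]$, since there is exactly one of each degree. Hence the products
\[
\prod_{i\in S}(x_i+1)\cdot\prod_{i=1}^n(x_i^2-1)^{m_i},\qquad S\subseteq\{1,\dots,n\},\quad m_1,\dots,m_n\geq 0,
\]
form a basis of $\RR[x_1,\dots,x_n]$. If such a product has degree at least $n+2k-2$, then either $\sum_i m_i\geq k$, or $\sum_i m_i=k-1$ and $|S|=n$. In both cases it is admissible and has multiplicity at least $k-1>\ell$ at $\one$.

The polynomial $(x_1-1)^\ell\prod_{i=1}^n(x_i+1)^k$ is admissible and has multiplicity exactly $\ell$ at $\one$. Expand it in this basis and delete the terms of degree at least $n+2k-2$. By the previous paragraph both properties survive, and what is left has degree at most $n+2k-3$. By the lower bound, its degree is exactly $n+2k-3$.
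\end{proof}

\section{Proof of Proposition \ref{propo-key}}\label{sect-proposition}

The point of the curve $\gamma_v$ is that each square $x_i^2$ has degree at most one in $t$ along it.

\begin{proof}[Proof of Proposition \ref{propo-key}]
In the alternating sum below, a monomial $x_1^{e_1}\dotsm x_n^{e_n}$ of $Q$ is multiplied by $\prod_i(1-(-1)^{e_i})$, so it disappears unless all of its exponents are odd. Therefore
\begin{equation}\label{eq-odd}
\sum_{\eps\in\{-1,1\}^n}\eps_1\dotsm\eps_n\cdot Q(\eps_1x_1,\dots,\eps_nx_n)=x_1\dotsm x_n\cdot R(x_1^2,\dots,x_n^2)
\end{equation}
for a polynomial $R$ which is either zero or satisfies $n+2\deg R\leq\deg Q$.

Substitute $x=\gamma_v(t)$ in \eqref{eq-odd}. The summand with $\eps=\one$ has order exactly $k-1$, by hypothesis. Every other summand has order at least $k$, because it evaluates $Q$ at $\eps+O(t)$ and $Q$ has multiplicity at least $k$ at $\eps$. So the left-hand side has order exactly $k-1$. On the right-hand side, $x_1\dotsm x_n$ becomes a series with constant term $1$. It follows that
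\[
\ord R(1+v_1t,\dots,1+v_nt)=k-1.
\]
But $R(1+v_1t,\dots,1+v_nt)$ is a polynomial in $t$ of degree at most $\deg R$. Thus $R\neq 0$ and $\deg R\geq k-1$, and so $\deg Q\geq n+2k-2$.
\end{proof}

This completes the proof of Theorems \ref{thm-main} and \ref{thm-top}.

\section{Concluding remarks}

\subsection{Problem \ref{problem-main} in small dimensions}\label{subsec-range}

The hypothesis $n\geq k-\ell-1$ was used only to apply Claim \ref{claim-linear}. It turns out to be necessary.

\begin{proposition}\label{propo-range}
If $\ell\geq 0$ and $1\leq n\leq k-\ell-2$, then the answer to Problem \ref{problem-main} is at most $n+2k-4$.
\end{proposition}

We use the truncation of Menezes \cite[Section 3]{menezes}, with a multiplier $g$ chosen to make the top terms cancel.

\begin{proof}
We work with $\{-1,1\}^n$ as before. Put $b_j=\binom{1/2}{j}$ and $s(y)=\sum_{j=0}^{k-1}b_jy^j$. Near $x=-1$ we have $\sqrt{1+(x^2-1)}=-x$, so the polynomial $x+s(x^2-1)$ has multiplicity at least $k$ at $-1$. Its value at $1$ is $2$. Let $r=k-1-\ell>n$, let $e_j(y)$ be the $j$th elementary symmetric polynomial in new variables $y_1,\dots,y_n$, and define
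\[
g(y)=y_1^\ell\sum_{j=0}^n\frac{(-1)^je_j(y)}{b_{r-j}},\qquad F(x,y)=g(y)\prod_{i=1}^n\bigl(x_i+s(y_i)\bigr).
\]
Substituting $y_i=x_i^2-1$ in $F$ gives an admissible polynomial with multiplicity exactly $\ell$ at $\one$. The same is true if we first delete from $F$ all monomials of degree at least $k$ in $y$, since these give polynomials of multiplicity at least $k$ at every vertex. Let $P$ be the result of deleting and then substituting.

A remaining monomial has the form $\prod_{i\in S}x_i\cdot y_1^{m_1}\dotsm y_n^{m_n}$ with $\sum_i m_i\leq k-1$, and its contribution to $P$ has degree $|S|+2\sum_i m_i$. This exceeds $n+2k-4$ only if $\sum_i m_i=k-1$ and $|S|\geq n-1$. We check that $F$ has no such monomial. For $|S|=n$, the coefficient of $\prod_{i\in S}x_i$ in $F$ is $g(y)$, which has degree $\ell+n\leq k-2$. If $S$ omits only the index $h$, the coefficient is $g(y)s(y_h)$, whose homogeneous part of degree $k-1$ is
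\[
y_1^\ell\sum_{j=0}^n(-1)^je_j(y)\,y_h^{r-j}=y_1^\ell\, y_h^{r-n}\prod_{i=1}^n(y_h-y_i)=0.
\]
Hence $\deg P\leq n+2k-4$.
\end{proof}

We have not determined the exact answer to Problem \ref{problem-main} in this range.

\subsection{Fields of positive characteristic}

Sauermann and Wigderson \cite{sw} noticed that the bound $n+2k-3$ can fail over a field $\FF$ in which a Catalan number $C_j=\binom{2j}{j}/(j+1)$ is zero. Menezes \cite[Theorem 1.1]{menezes} proved that for $n\geq k-1$ the answer over $\FF$ is $n+2k-2-\rho$. Here $\rho$ is the least number of parts in a decomposition $k-1-\ell=r_1+\dots+r_\rho$ into positive integers with every $C_{r_j-1}$ non-zero in $\FF$. Our argument gives his lower bound for all $n\geq k-\ell-1$, and shows that $\rho$ counts linear factors.

To see this, we may enlarge $\FF$ and assume that it is infinite. In order to include characteristic $2$, we return to the cube $\{0,1\}^n$ with exceptional vertex $\zero$. By the Catalan recurrence, the series $c(t)=\sum_{j\geq 1}C_{j-1}t^j$ satisfies $c(t)(1-c(t))=t$. We use the curve
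\[
\gamma_v(t)=(c(v_1t),\dots,c(v_nt))=tv+O(t^2).
\]
Claim \ref{claim-curve} holds at $\zero$ by the same proof. So does Claim \ref{claim-linear}, with $L=\sum_{i=1}^r\lambda_ix_i$, provided that $C_{r-1}\neq 0$ in $\FF$.

For Proposition \ref{propo-key}, let $\sigma_i$ be the substitution $x_i\mapsto 1-x_i$, which fixes $y_i=x_i(1-x_i)$. Any polynomial $Q$ is a linear combination of products $\prod_{i\in S}x_i\cdot y_1^{m_1}\dotsm y_n^{m_n}$ of degree at most $\deg Q$, and $1-\sigma_i$ annihilates those with $i\notin S$. So in place of \eqref{eq-odd} we have
\[
(1-\sigma_1)\dotsm(1-\sigma_n)Q=(2x_1-1)\dotsm(2x_n-1)\cdot R(y_1,\dots,y_n),
\]
where $R=0$ or $n+2\deg R\leq\deg Q$. Along the curve, the $2^n$ summands on the left evaluate $Q$ at $a+O(t)$, one for each $a\in\{0,1\}^n$, so their signed sum again has order exactly $k-1$. On the right, $y_i$ becomes $v_it$ and $2x_i-1$ has constant term $-1$. Thus $\deg R\geq k-1$, and the proposition holds over $\FF$.

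Finally, given $P$, choose $v$ by Claim \ref{claim-curve} and linear polynomials $L_j$ with $\ord L_j(\gamma_v(t))=r_j$ by Claim \ref{claim-linear}. Applying the proposition to $Q=L_1\dotsm L_\rho P$ gives $\deg P\geq n+2k-2-\rho$.

\begin{thebibliography}{99}

\bibitem{alon} N. Alon, \emph{Combinatorial Nullstellensatz}, Combin. Probab. Comput. \textbf{8} (1999), 7--29.

\bibitem{alon-furedi} N. Alon and Z. F\"uredi, \emph{Covering the cube by affine hyperplanes}, European J. Combin. \textbf{14} (1993), 79--83.

\bibitem{ball-serra} S. Ball and O. Serra, \emph{Punctured combinatorial Nullstellens\"atze}, Combinatorica \textbf{29} (2009), 511--522.

\bibitem{carde} K. Carde, \emph{The $q$-golden ratio, Catalan numbers, and an identity of Sauermann--Wigderson}, 2021, arXiv:2108.04963.

\bibitem{clifton-huang} A. Clifton and H. Huang, \emph{On almost $k$-covers of hypercubes}, Combinatorica \textbf{40} (2020), 511--526.

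\bibitem{ekhad-zeilberger} S. B. Ekhad and D. Zeilberger, \emph{Two quick proofs of a Catalan lemma needed by Lisa Sauermann and Yuval Wigderson}, 2020, arXiv:2011.07625.

\bibitem{hww} Z. Huang, M. Wang and S. Wang, \emph{Covering the hypercube $mB^n$}, 2026, arXiv:2603.14262.

\bibitem{karasev} R. Karasev, \emph{Residues and the Combinatorial Nullstellensatz}, 2015, arXiv:1503.08004.

\bibitem{karasev-petrov} R. N. Karasev and F. V. Petrov, \emph{Partitions of nonzero elements of a finite field into pairs}, Israel J. Math. \textbf{192} (2012), 143--156.

\bibitem{lason} M. Laso\'n, \emph{A generalization of Combinatorial Nullstellensatz}, Electron. J. Combin. \textbf{17} (2010), Note 32.

\bibitem{menezes} D. Menezes, \emph{Characteristic drops for high-order vanishing on the hypercube}, 2026, arXiv:2609.19009.

\bibitem{pohoata} C. Pohoata, \emph{Grid-free linear hypergraphs via Cayley--Bacharach}, 2026, arXiv:2602.14716.

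\bibitem{sw} L. Sauermann and Y. Wigderson, \emph{Polynomials that vanish to high order on most of the hypercube}, J. Lond. Math. Soc. \textbf{106} (2022), 2379--2402; arXiv:2010.00077.

\end{thebibliography}

\end{document}
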